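\documentclass[prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\hr}{\hat\rho}
\newcommand{\hth}{\hat\theta}
\newcommand{\he}{\hat\eta}
\newcommand{\hV}{\hat V}
\newcommand{\rc}{\rho_{\rm c}}
\newcommand{\result}[2]{\smallskip\noindent{\bf Result #1.} {\it #2}\smallskip}

\begin{document}

\title{Does bounded curvature make loop quantum cosmology unique?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known arguments for the uniqueness of the improved dynamics of isotropic loop
quantum cosmology either examine a one parameter family of lattices or assume
covariance under rescalings of a fiducial cell. We remove both restrictions and
work with the exact operators. For a difference equation of any finite order,
with arbitrary lattice and coefficients, we prove that bounded curvature and
nondegenerate turning points force every large volume limit to be a finite sum
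of translation invariant operators on lattices uniform in volume. With a
classical limit and a single bounce density $\rc$, every three term equation
tends to the improved dynamics. With any number of terms we obtain the sharp
bound $\rc\ge 24\pi G\hbar^2/L^2$, where $L$ is the largest change of volume
produced by the constraint at large volume. Equality forces the improved
dynamics, and we bound the departure from it in terms of the excess.
\end{abstract}

\maketitle

\section{Introduction}

Loop quantum cosmology (LQC) applies the methods of loop quantum gravity to
homogeneous spacetimes \cite{abl,review}. Its Hamiltonian constraint is a
difference equation. In the improved dynamics \cite{aps}, this equation has
equal steps in volume, and the big bang is replaced by a bounce at a universal
density \cite{aps,acs}. The kinematics is fixed by a uniqueness theorem
\cite{eht}. The dynamics involves two further choices: the lattice on which the
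equation is written \cite{bck}, and the combination of holonomies that
represents the curvature \cite{kv,ydm,apr}.

Corichi and Singh \cite{cs1} studied the first choice for lattices uniform in a
power $p^{1-m}$ of the triad. They showed that independence of the fiducial
cell, a well defined Planck scale and a classical limit leave only $m=-1/2$,
the improved dynamics. The last two conditions were tested with effective
equations. The same exponent was later selected from the same family by the
behavior of the expansion \cite{cs2} and by factor ordering \cite{ns}. The most
general result we know is that of Engle and Vilensky \cite{ev1,ev2}. They start
from an arbitrary operator and impose covariance under dilations, which rescale
the cell. This yields constant shifts in volume. The improved dynamics then
follows from the classical limit and the choice of a minimal number of terms.

On a compact manifold there is no auxiliary cell, and dilations are not
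diffeomorphisms. Models of lattice refinement also allow the step to depend on
the size of the universe \cite{bck,mb}, and this dependence need not be a power
law or even smooth. For such operators it is not clear that effective equations
exist. Can uniform steps in volume still be derived? And is there a physical
quantity that distinguishes the improved dynamics without counting terms?

We answer both questions affirmatively. Our requirements, made precise in
Sec.~\ref{s2}, are the following.\\
(A) The density, the expansion and the Ricci scalar are bounded operators.\\
(B) Turning points are nondegenerate: where the expansion of a large universe
vanishes, the effective Newton constant does not.\\
(C) A large universe has turning points only at zero density, where the
effective Newton constant is $G$, and at one density $\rc$.

Requirement (A) takes up the suggestion of Ref.~\cite{cs1} that the Planck
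scale be defined through curvature invariants. Requirements (B) and (C) are
operator forms of a classical limit and of a bounce at a well defined scale.
None refers to a cell. We show that (A) and (B) already force uniform steps in
volume, for difference equations of any finite order (Result 3). Adding (C), we
classify the viable three term equations, and all of them tend to the improved
dynamics (Result 4). For any number of terms, the improved dynamics is the
unique large volume theory with the lowest critical density for its
discreteness scale (Result 5). This last characterization uses neither dilation
covariance nor minimality.

The key observation is that the Ricci scalar contains the commutator of density
and expansion multiplied by the volume. Bounded curvature therefore makes them
commute in large universes. To exploit this we use three known tools. The first
is that a self-adjoint analytic family which commutes with its derivative is
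commutative \cite{campbell,goff}; we prove the version needed here. The second
is the method of limit operators \cite{rrs}. The third is the theory of band
limited functions \cite{levin}. The study of the LQC density operator modulo
compact operators goes back to Ref.~\cite{klp}.

Sec.~\ref{s2} defines the models and the requirements. Sec.~\ref{s3} treats the
lattice and Sec.~\ref{s4} the holonomy function. We conclude in Sec.~\ref{s5}.
We set $\hbar=1$.

\section{Isotropic models: constraint and curvature}
\label{s2}

The gravitational phase space has coordinates $V$, the physical volume, and
$\beta$, with $\{\beta,V\}=4\pi G\gamma$. Here $\gamma$ is the Barbero-Immirzi
parameter. It is convenient to use $s=\beta/(4\pi G\gamma)$. For unit lapse the
classical constraint is $-6\pi G s^2V+H_{\rm matt}=0$. The improved dynamics
replaces $6\pi Gs^2$ by
\begin{equation}\label{aps}
\rc\sin^2(Ls/2),\qquad \rc L^2=24\pi G .
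\end{equation}
The operator $e^{iLs}$ raises the volume by $L=8\pi G\gamma\sqrt\Delta$, where
$\Delta$ is the area gap \cite{aps}.

We now drop this form. Let the Hilbert space have an orthonormal basis
$|n\rangle$ with $\hV|n\rangle=v_n|n\rangle$, where the $v_n$ are unbounded and
$v_n\ge v_{\min}>0$. States of smaller volume are omitted. Any Hermitian
gravitational constraint can be written as $-\hV^{1/2}\hr\,\hV^{1/2}$. This
defines the operator $\hr$, which the constraint equates with the matter
density. We consider two classes.

{\it Finite width.} Here $n=1,2,\dots$, the sequence $v_n$ is nondecreasing,
and $\rho_{nk}=0$ for $|n-k|>N$. Three term equations have width $N=1$. The
family of Ref.~\cite{cs1} has $N=1$ and $v_n$ growing as $n^{3/(2-2m)}$, with
$m<1$.

{\it Finite range.} Here the index set is arbitrary, and $\rho_{nk}=0$ when
$|v_n-v_k|$ exceeds some constant. The spectrum of $\hV$ may be dense and the
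shifts incommensurate. This class contains the unit lapse operators of
Ref.~\cite{ev2} with finitely many terms.

No regularity of $v_n$ or $\rho_{nk}$ is assumed. To probe the geometry we
couple it to dust of energy $E$, which provides a proper time clock \cite{hp},
and to a vacuum energy density $\rho_\Lambda$:
\begin{equation}
\hat C=-\hV^{1/2}\hr\,\hV^{1/2}+E+\rho_\Lambda\hV .
\end{equation}
Time derivatives are given by $i[\hat C,\,\cdot\,]$. All products are first
defined on vectors supported in a bounded range of volumes. Put
\begin{equation}
\delta X=i[\hV,X],\qquad \hth=\delta\hr,\qquad \he=\delta\hth .
\end{equation}
Classically $\delta$ is $\partial/\partial s$. Since
$i[\hat C,\hV]=\hV^{1/2}\hth\,\hV^{1/2}$, the operator $\hth$ is the expansion
$\dot V/V$. Its time derivative is
\begin{equation}\label{ray}
i[\hat C,\hth]=-\hat K+\rho_\Lambda\he,\qquad
\hat K=i[\hV^{1/2}\hr\,\hV^{1/2},\hth].
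\end{equation}
This is the quantum Raychaudhuri equation. Comparison with
$\dot\theta=-12\pi G(\rho+P)$, where $P=-\rho_\Lambda$, identifies $\he/12\pi$
as the effective Newton constant. The Ricci scalar
$2\dot\theta+\frac43\theta^2$ becomes
\begin{equation}
\hat R=-2\hat K+2\rho_\Lambda\he+\tfrac43\hth^2 .
\end{equation}
Spatial curvature would add a bounded function of $\hV$, which affects none of
the arguments below.

Let $Q_u$ project onto volumes greater than $u$. A sequence of unit vectors
$\psi_j$ is {\it large} if $\psi_j=Q_{u_j}\psi_j$ with $u_j\to\infty$. It is a
{\it turning sequence at density} $\varrho$ if, in addition,
\begin{equation}
\|(\hr-\varrho)\psi_j\|\to0,\qquad \|\hth\psi_j\|\to0 .
\end{equation}
The requirements now read as follows.
\begin{enumerate}
\item[(A)] $\hr$, $\hth$ and $\hat R$ are bounded, for each $\rho_\Lambda$.
Equivalently, $\hr$, $\hth$, $\he$ and $\hat K$ are bounded.
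\item[(B)] No turning sequence has $\langle\psi_j|\he|\psi_j\rangle\to0$.
\item[(C)] There is a $\rc>0$ such that every turning sequence has $\varrho=0$
or $\varrho=\rc$. If $\varrho=0$, then
$\langle\psi_j|\he|\psi_j\rangle\to12\pi G$.
\end{enumerate}

Let us check that they can be met. Take a lattice with constant step $\ell$,
and let $\rho_{nk}=c_{n-k}$, where $f(s)=\sum_qc_qe^{iq\ell s}$ is a real
trigonometric polynomial. For any model of finite width with bounded steps and
bounded $\hr$, we have $\sqrt{v_kv_l}=v_n+O(1)$ for $k,l$ near $n$. Hence
\begin{equation}\label{Kent}
K_{nk}=iv_n[\hr,\hth]_{nk}+O(1).
\end{equation}
In the present example $[\hr,\hth]$ has finitely many nonzero entries, so (A)
holds. After a Fourier transform, $\hr$, $\hth$ and $\he$ act on large
sequences as multiplication by $f$, $f'$ and $f''$. For a turning sequence,
$|\psi_j(s)|^2$ concentrates on the set where $f=\varrho$ and $f'=0$, and
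$\langle\he\rangle$ is the corresponding average of $f''$. For the function
(\ref{aps}) the critical values are $0$ and $\rc$, with $f''=\pm12\pi G$. Thus
(B) and (C) hold as well.

\section{Bounded curvature and the choice of lattice}
\label{s3}

In this section we assume only (A) and (B). We call a bounded operator $X$
{\it negligible} if $\|XQ_u\|\to0$ as $u\to\infty$, and write $X\simeq Y$ if
$X-Y$ is negligible. For models of finite width, negligible means compact.

The commutator $T=[\hV^{1/2},\hth]$ has entries
$-i\eta_{nk}/(\sqrt{v_n}+\sqrt{v_k})$. Therefore
\begin{equation}
T=-i\int_0^\infty e^{-t\hV^{1/2}}\,\he\,e^{-t\hV^{1/2}}\,dt ,
\end{equation}
and $\|T\|\le\|\he\|/(2\sqrt{v_{\min}})$. Expanding $\hat K$ by the Leibniz
rule gives
\begin{equation}
[\hr,\hth]=-i\hV^{-1/2}\hat K\hV^{-1/2}-\hr\,T\hV^{-1/2}-\hV^{-1/2}T\hr .
\end{equation}
The first two terms are negligible because they end in $\hV^{-1/2}$. So is the
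third, since in both classes $T\hr$ maps the range of $Q_u$ into that of
$Q_{u'}$, with $u'\to\infty$ as $u\to\infty$. Hence
\begin{equation}\label{comm}
[\hr,\hth]\simeq0 .
\end{equation}

\subsection{Size of the lattice steps}

Consider a model of width $N$. We first show that
\begin{equation}\label{move}
\liminf_{n\to\infty}\|\hth|n\rangle\|>0 .
\end{equation}
Suppose instead that $\hth|n_j\rangle\to0$ with $n_j\to\infty$. Along a
subsequence, the spectral measures of $\hr$ in the states $|n_j\rangle$
converge weakly to a probability measure $\mu$. Choose $\varrho$ in its
support. Given $\epsilon>0$, there is a real polynomial $g$ with
\[
\int g^2d\mu=1,\qquad \int(x-\varrho)^2g^2d\mu<\epsilon^2 .
\]
The vectors $\phi_j=g(\hr)|n_j\rangle$ are supported at volumes tending to
infinity. They satisfy $\|\phi_j\|\to1$ and, eventually,
$\|(\hr-\varrho)\phi_j\|<\epsilon$. By (\ref{comm}), $\hth\phi_j\to0$. Also
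$(\hV-v_{n_j})\phi_j=[\hV,g(\hr)]|n_j\rangle$ is bounded in $j$. It follows
that
\[
|\langle\phi_j|\he|\phi_j\rangle|
\le2\|(\hV-v_{n_j})\phi_j\|\,\|\hth\phi_j\|\to0 .
\]
Letting $\epsilon\to0$ and taking $j$ large enough at each stage produces a
turning sequence that violates (B). This proves (\ref{move}).

Now
\[
\|\hth|n\rangle\|^2=\sum_k(v_k-v_n)^2|\rho_{kn}|^2
\le(v_{n+N}-v_{n-N})^2\|\hr\|^2,
\]
so $v_{n+N}-v_{n-N}$ is bounded away from zero for large $n$.

For an upper bound on $d_n=v_{n+1}-v_n$, take the diagonal entries of
(\ref{comm}):
\begin{equation}\label{diag}
[\hr,\hth]_{nn}=2i\sum_k(v_k-v_n)|\rho_{kn}|^2\to0 .
\end{equation}
Suppose $d_n\to\infty$ along a subsequence. The terms with $k>n$ add up to at
most $\|\he\|^2/d_n^3$, and the remaining terms are nonpositive. Hence
$D_n=\sum_k|v_k-v_n||\rho_{kn}|^2$ tends to zero along this subsequence.
H\"older's inequality gives
$\|\hth|n\rangle\|^2\le D_n^{2/3}\|\he|n\rangle\|^{2/3}\to0$, contradicting
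(\ref{move}). We have shown:

\result{1}{A model of width $N$ satisfying (A) and (B) has bounded steps, and
hence finite range. Moreover $\liminf(v_{n+N}-v_{n-N})>0$. In particular,
$v_n/n$ lies between two positive constants.}

For the family of Ref.~\cite{cs1} this already forces $m=-1/2$, whatever the
coefficients. It excludes the lattices uniform in area or in the scale factor.

\subsection{Existence of effective Hamiltonians}

By Result 1 we may now assume finite range. Define the discreteness scale
\begin{equation}\label{L}
L=\lim_{u\to\infty}\sup\{|v_n-v_k|:\rho_{nk}\ne0,\ v_n,v_k>u\}.
\end{equation}

Let $X$ be bounded with range at most $J$, and put
$\alpha_s(X)=e^{is\hV}Xe^{-is\hV}$. Between finitely supported vectors,
$\alpha_s(X)$ is an exponential sum with frequencies in $[-J,J]$. Bernstein's
inequality, $\sup|F'|\le J\sup|F|$ for such sums \cite{levin}, gives
\begin{equation}\label{bern}
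\|\delta X\|\le J\|X\| .
\end{equation}
Thus $\alpha_s(X)=\sum_ks^k\delta^kX/k!$ converges in norm.

Let $\mathcal B$ be the $C^*$-algebra obtained by closing the bounded operators
of finite range in norm. Its negligible elements form a closed two sided ideal,
because $XQ_u=Q_{u-J}XQ_u$ for $X$ of range $J$. Since $Q_u\simeq1$, the norm
in the quotient is $\lim_u\|XQ_u\|$. Both $\alpha_s$ and $\delta$ commute with
multiplication by $Q_u$. Hence $\alpha_s$ acts on the quotient, and by
(\ref{bern}) $\delta$ acts on classes of finite range operators. Let $r_k$ be
the class of $\delta^k\hr$.

We claim that all the $r_k$ commute. Suppose $[r_j,r_k]=0$ for $j+k\le n$. For
$n=1$ this is (\ref{comm}). Put $y_j=[r_j,r_{n+1-j}]$. Applying $\delta$ to
$[r_j,r_{n-j}]=0$ gives $y_{j+1}=-y_j$. In particular $y_0=-[r_1,r_n]$, which
commutes with $r_0$ because $r_1$ and $r_n$ do. Consequently
\[
e^{itr_0}r_{n+1}e^{-itr_0}=r_{n+1}+ity_0 .
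\]
The left side is bounded in $t$, so $y_0=0$ and all the $y_j$ vanish. This
completes the induction.

The $r_k$ and the identity thus generate a commutative $C^*$-algebra
$\mathcal A$, invariant under $\alpha_s$. Each character $\chi$ of $\mathcal A$
defines a real bounded function
\begin{equation}
f(s)=\chi(\alpha_s(r_0)),\qquad f^{(k)}(0)=\chi(r_k).
\end{equation}
Call the set of these functions $\mathcal F$. Applying (\ref{bern}) to
$Q_u\hr\,Q_u\simeq\hr$ and letting $u\to\infty$ gives
$\|r_k\|\le L^k\|\hr\|$. So each $f$ is entire, with
$|f(z)|\le\|\hr\|e^{L|z|}$. The set $\mathcal F$ is invariant under
translations. It is compact for locally uniform convergence, being a continuous
image of the space of characters.

These functions describe actual states. Given $f$, let
$Y=\sum_{k=0}^2(\delta^k\hr-f^{(k)}(0))^2$. Then $\chi$ vanishes on the class
of $Y$, so $Q_uYQ_u\ge cQ_u$ cannot hold for any $u$ and any $c>0$. There is
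therefore a large sequence with $\langle Y\rangle\to0$. If $f'(0)=0$, it is a
turning sequence at density $f(0)$ with $\langle\he\rangle\to f''(0)$. Using
translation invariance and (B), we obtain:

\result{2}{Under (A) and (B), the operators $\delta^k\hr$ commute modulo
negligible ones. For each $f\in\mathcal F$ and each $s$, there is a large
sequence on which $(\hr,\hth,\he)$ tend to the sharp values
$(f(s),f'(s),f''(s))$. Every critical point of $f$ is nondegenerate. In
particular, $f$ is not constant.}

The usual effective constraint $-Vf(s)+H_{\rm matt}$ thus arises here as a
consequence of the requirements.

\subsection{The lattice at large volume}

We return to width $N$. By Result 1, any sequence of indices tending to infinity
has a subsequence $n_j$ along which all the limits
\begin{equation}
w_k=\lim_j(v_{n_j+k}-v_{n_j}),\quad
\sigma_{kl}=\lim_j\rho_{n_j+k,\,n_j+l}
\end{equation}
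exist. We call the pair $W={\rm diag}(w_k)$ and $\sigma$, acting on
$\ell^2(\mathbb Z)$, a {\it large volume limit}. Again by Result 1, a bounded
interval contains finitely many $w_k$, counted with multiplicity.

By a {\it uniform chain} of step $\ell>0$ and degree $d\ge1$ we mean a pair
$W={\rm diag}(w+k\ell)$ and $\sigma=\sum_{|q|\le d}c_qS^q$, where $S$ is the
unit shift and $c_d\ne0$. Its symbol is $\sum_qc_qe^{iq\ell s}$.

Taking limits of entries along $n_j$ is a $*$-homomorphism on polynomials in
the $\delta^k\hr$, since these are band matrices. It is bounded by the quotient
norm, and so defines a representation of $\mathcal A$. The operators
$\sigma(s)=e^{isW}\sigma e^{-isW}$ therefore commute with each other.

Let $\sigma_\omega$ retain the entries of $\sigma$ with $w_k-w_l=\omega$. It
raises $W$ by $\omega$, and $\sigma_\omega^\dagger=\sigma_{-\omega}$. Each
entry of $[\sigma(s),\sigma(t)]$ is a finite sum
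\[
\sum_{\omega,\omega'}e^{i\omega s+i\omega't}\,
[\sigma_\omega,\sigma_{\omega'}]_{kl}.
\]
It follows that all the $\sigma_\omega$ commute. Assign to a product of these
operators the weight $\sum\omega$. Products of weight zero are commuting normal
operators that preserve each finite dimensional eigenspace of $W$. They thus
have a common eigenvector $\xi$, with $W\xi=w\xi$.

Let $\mathcal M$ be the closed span of $\xi$ and of all products applied to
$\xi$. It reduces $W$, $\sigma$ and every $\sigma_\omega$. By commutativity,
each product of weight zero is a scalar on $\mathcal M$. This applies to
$\sigma_\omega^\dagger\sigma_\omega$, so on $\mathcal M$ each $\sigma_\omega$
is either zero or a multiple of a unitary. Let $\Gamma\subset\mathbb R$ be the
group generated by those $\omega$ for which it is nonzero. Each element of
$\Gamma$ is the weight of a product of these unitaries. Two such products $U$
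and $U'$ of equal weight are proportional, since $U^\dagger U'$ has weight
zero. Hence the eigenvalues of $W$ on $\mathcal M$ are simple and form the set
$w+\Gamma$.

These eigenvalues do not accumulate, so $\Gamma=\ell\mathbb Z$ with
$\ell\ge0$. If $\ell=0$, the vector $\xi$ defines a character with constant
$f$, contrary to Result 2. Thus $\ell>0$. Let $S$ be a unitary product of
weight $\ell$. Then $\sigma_{q\ell}=c_qS^q$ on $\mathcal M$, and only finitely
many $c_q$ are nonzero because the range is finite. In the basis $S^k\xi$ we
have a uniform chain. Evaluation at $S=1$ gives a character of $\mathcal A$, so
the symbol belongs to $\mathcal F$.

We repeat the construction on $\mathcal M^\perp$. To see that it ends, let
$\Pi$ project onto $W\le0$. Since $\sigma$ has width $N$, the rank of
$(1-\Pi)\sigma\Pi$ is at most $N$. A chain of degree $d$ contributes exactly
$d$ to this rank. We conclude:

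\result{3}{For a model of width $N$ satisfying (A) and (B), every large volume
limit is unitarily equivalent to a direct sum of uniform chains. Their degrees
add up to at most $N$, and their symbols belong to $\mathcal F$.}

On each chain the steps are equal in volume and the density is a function of
$\beta$ alone. These are the properties obtained from the fiducial cell in
Refs.~\cite{cs1,ev2}.

{\it Remark:} Bounds on the density and the expansion would not suffice. Cut a
lattice of step $L$ into finite blocks of growing length, each with at least
two sites, and separate the blocks by arbitrary gaps in volume. Let $S$ be the
shift within the blocks, and put $\hr=\rc(2-S-S^\dagger)/4$ with
$\rc L^2=24\pi G$. Then
\[
S=1-\frac{2\hr}{\rc}+\frac{2i\hth}{L\rc},\qquad
\he=L^2\Big(\frac{\rc}{2}-\hr\Big).
\]
On a turning sequence, both $S$ and $S^\dagger$ tend to $x=1-2\varrho/\rc$.
Since $S^\dagger S$ is a projection and $S^\dagger S+SS^\dagger\ge1$, we get
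$x=\pm1$. So (B) and (C) hold, and $\hr$, $\hth$, $\he$ are bounded. Yet the
gaps are arbitrary and no universe can expand beyond its block. Only the bound
on $\hat R$ excludes this model.

\section{The Planck scale and the choice of holonomies}
\label{s4}

We now add (C). Let $f\in\mathcal F$. If $f$ were monotone on a half line, its
translates would converge to a constant. That constant would belong to
$\mathcal F$, contrary to Result 2. Hence $f$ has nondegenerate maxima and
minima, alternating indefinitely in both directions. By (C) and Result 2, their
values can only be $\rc$ and $0$. Thus every $f\in\mathcal F$ has a zero, and
at each zero $s_0$
\begin{equation}\label{shape}
0\le f\le\rc=\max f,\qquad f''(s_0)=12\pi G .
\end{equation}
As $s\to s_0$ we get $f'^2/f\to24\pi G$, which is the classical Friedmann
equation $\theta^2=24\pi G\rho$.

\subsection{Three term equations with arbitrary refinement}

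Let $N=1$. After a change of phases of the basis we may write $\rho_{nn}=b_n$
and $\rho_{n,n+1}=-a_n$, with $a_n\ge0$. By Result 3, every large volume limit
is a single chain of degree one, with symbol $c_0+2|c_1|\cos(\ell s+\varphi)$.
Equation (\ref{shape}) fixes $c_0=\rc/2$, $|c_1|=\rc/4$ and
$\rc\ell^2=24\pi G$. The spectrum of $W$ is simple, so the basis of the chain
is the original one up to phases and a translation. The values found do not
depend on the subsequence, and therefore
\begin{equation}\label{lim}
a_n\to\frac{\rc}{4},\quad b_n\to\frac{\rc}{2},\quad
d_n\to\sqrt{\frac{24\pi G}{\rc}} .
\end{equation}

To obtain sufficient conditions, we compute
\begin{align*}
[\hr,\hth]_{nn}&=2i(a_n^2d_n-a_{n-1}^2d_{n-1}),\\
[\hr,\hth]_{n,n+1}&=ia_nd_n(b_n-b_{n+1}),\\
[\hr,\hth]_{n,n+2}&=ia_na_{n+1}(d_n-d_{n+1}).
\end{align*}
Assume (\ref{lim}). By (\ref{Kent}), $\hat K$ is bounded exactly when these
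entries are $O(1/n)$. This is equivalent to the successive differences of
$a_n$, $b_n$ and $d_n$ being $O(1/n)$. Also, $\hr$, $\hth$ and $\he$ then
differ by compact operators from those of the example in Sec.~\ref{s2} with
symbol (\ref{aps}). So (B) and (C) hold. We arrive at:

\result{4}{A three term equation satisfies (A), (B) and (C) if and only if
(\ref{lim}) holds and the successive differences of $a_n$, $b_n$ and $d_n$ are
$O(1/n)$. Its step then tends to that of the improved dynamics, and its density
matrix $\rho_{nk}$ differs from that of the improved dynamics by a compact
operator.}

For instance, the ordering of Ref.~\cite{aps} has, at large $n$, $d_n=L$,
$b_n=\rc/2$ and $a_n=\rc(v_n+v_{n+1})/(8\sqrt{v_nv_{n+1}})$. It meets these
conditions.

\subsection{Equations with any number of terms}

For $N\ge2$ the requirements leave some freedom in the holonomy function.
Consider the symbols
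\begin{equation}\label{fam}
f=\frac{24\pi G}{\ell^2}\,\sin^2x\,(1+a\sin^2x),\qquad x=\frac{\ell s}{2}.
\end{equation}
By the discussion in Sec.~\ref{s2}, they satisfy (A), (B) and (C) for all
$a\ge0$. For $a<-1$ they satisfy (A) and (B), so Result 3 still applies. The
two regularizations of Ref.~\cite{ydm} correspond to $a=\gamma^2$ and
$a=-(1+\gamma^2)$. Some further input is thus needed to single out (\ref{aps}).
We now show that the value of the critical density is enough.

Take a model in either class, with $L$ defined by (\ref{L}). Note that $L>0$,
since the functions in $\mathcal F$ are not constant. For $f\in\mathcal F$ and
a zero $s_0$ of $f$, put
\[
g(x)=1-\frac{2f(s_0+x/L)}{\rc},\qquad
\epsilon=1-\frac{24\pi G}{\rc L^2}.
\]
By (\ref{shape}), $|g|\le1$, $g(0)=1$, $g'(0)=0$ and $g''(0)=\epsilon-1$. The
function $h(x)=(\cos x-g(x))/x$ is entire of exponential type at most one and
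square integrable on the real line. It has $h(0)=0$ and $h'(0)=-\epsilon/2$.
The sampling theorem \cite{levin} states that any square integrable entire
function of type at most one equals
$\sum_kh(k\pi)\sin(x-k\pi)/(x-k\pi)$. In our case this reads
\begin{equation}\label{samp}
h(x)=\sin x\sum_{k\ne0}\frac{t_k}{k\pi(x-k\pi)},
\end{equation}
where $t_k=1-(-1)^kg(k\pi)$ lies in $[0,2]$. Dividing by $x$ and letting
$x\to0$, we find
\begin{equation}\label{eps}
\epsilon=2\sum_{k\ne0}\frac{t_k}{(k\pi)^2}\ \ge0 .
\end{equation}
Furthermore, $|k\pi|\le|x-k\pi|+|x|$ and $|\sin x|\le|x-k\pi|$ imply
\[
\left|\frac{k\pi\sin x}{x-k\pi}\right|\le|\sin x|+|x|\le2|x| .
\]
Equations (\ref{samp}) and (\ref{eps}) then give $|h(x)|\le\epsilon|x|$. In the
original variables, for all real $s$,
\begin{equation}\label{stab}
\Big|f(s_0+s)-\rc\sin^2\frac{Ls}{2}\Big|
\le\frac{\rc L^2-24\pi G}{2}\,s^2 .
\end{equation}

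Suppose now that $\rc L^2=24\pi G$. Every $f\in\mathcal F$ is then a translate
of (\ref{aps}). Define
\[
\hat U=1-\frac{2\hr}{\rc}+\frac{2i\hth}{L\rc}.
\]
A character whose function vanishes at $s_0$ takes the value $e^{-iLs_0}$ on
the class of $\hat U$, and $iLe^{-iLs_0}$ on that of $\delta\hat U$. Characters
separate the elements of $\mathcal A$, so
\begin{equation}\label{U}
\begin{gathered}
\hat U^\dagger\hat U\simeq1\simeq\hat U\hat U^\dagger,\qquad
[\hV,\hat U]\simeq L\hat U,\\
\hr=\frac{\rc}{4}\,(2-\hat U-\hat U^\dagger).
\end{gathered}
\end{equation}
These are the defining relations of the improved dynamics, with $\hat U$ in the
role of the holonomy $e^{iLs}$. In the same way we obtain
\begin{equation}\label{fried}
\hth^2\simeq24\pi G\,\hr\,(1-\hr/\rc).
\end{equation}

If the model has width $N$, we can also identify the lattice. By Result 3, each
large volume limit consists of $M\le N$ chains whose symbols are translates of
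(\ref{aps}). By construction, the step of a chain generates the same group as
the frequencies of its symbol, so each step equals $L$. Hence $w_{k+M}=w_k+L$.
To see that $M$ is the same for all limits, put $z_n=(v_{n+N!}-v_n)/N!$. Along
a subsequence whose limit has $M$ chains, both $z_n$ and $z_{n+1}$ tend to
$L/M$. The bounded sequence $z_n$ thus has finitely many limit points, and
$z_{n+1}-z_n\to0$. It therefore converges. Collecting these facts:

\result{5}{Every model of finite width or finite range satisfying (A), (B) and
(C) obeys
\[
\rc\ \ge\ 24\pi G/L^2 ,
\]
together with the estimate (\ref{stab}). The improved dynamics attains the
bound. Any model that attains it coincides with the improved dynamics at large
volume, in the sense of (\ref{U}) and (\ref{fried}). For width $N$, there is
then an $M\le N$ such that $v_{n+M}-v_n\to L$ and every large volume limit
consists of $M$ decoupled copies of the improved dynamics.}

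The integer $M$ counts superselection sectors. With the usual area gap and
Barbero-Immirzi parameter, the bound is about $0.41$ times the Planck density.
A viable constraint that changes the volume by no more than the standard step
cannot bounce below this density, and it bounces at this density only if it
tends to the standard one.

\section{Discussion}
\label{s5}

We have examined isotropic constraints with arbitrary lattices and
coefficients, without using a fiducial cell or assuming effective equations.
Bounded curvature and nondegenerate turning points force a difference equation
of any finite order to become uniform in volume. With a classical limit and a
single bounce density, the improved dynamics is the only possible limit of a
three term equation. Among all models of finite width or finite range, it is
the only large volume theory that minimizes $\rc L^2$. This extends the
conclusion of Ref.~\cite{cs1} from one parameter to an infinite dimensional
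class of operators. It also reaches the large volume dynamics selected in
Ref.~\cite{ev2} without dilation covariance, and so applies to compact
topologies.

The results have definite limits. They concern large volume, so they do not fix
factor orderings or inverse volume corrections. For $N\ge2$, saturation of the
bound is an additional condition, as the family (\ref{fam}) shows. Without it,
Result 3 does not say that different large volume limits have the same step.
Constraints that have neither finite width nor finite range, such as the
infinite Fourier series allowed in Refs.~\cite{ev2,apr}, are not covered.

In anisotropic models, the time derivatives of the directional Hubble rates
also contain commutators multiplied by the volume. One may therefore expect an
analog of (\ref{comm}). Our bound on the steps, however, uses the ordering of a
one dimensional lattice. Whether bounded curvature selects a quantization of
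the Bianchi models or of the black hole interior remains open.

\begin{thebibliography}{99}

\bibitem{abl} A. Ashtekar, M. Bojowald and J. Lewandowski, Adv. Theor. Math.
Phys. {\bf 7}, 233 (2003).

\bibitem{review} A. Ashtekar, B. Elizaga Navascu\'es and J. Olmedo, ``Loop
quantum cosmology: a review of the current status,'' arXiv:2612.10143.

\bibitem{aps} A. Ashtekar, T. Paw{\l}owski and P. Singh, Phys. Rev. D {\bf 74},
084003 (2006).

\bibitem{acs} A. Ashtekar, A. Corichi and P. Singh, ``Robustness of key
features of loop quantum cosmology,'' arXiv:0710.3565.

\bibitem{eht} J. Engle, M. Hanusch and T. Thiemann, ``Uniqueness of the
representation in homogeneous isotropic LQC,'' arXiv:1609.03548.

\bibitem{bck} M. Bojowald, D. Cartin and G. Khanna, ``Lattice refining loop
quantum cosmology, anisotropic models and stability,'' arXiv:0704.1137.

\bibitem{kv} K. Vandersloot, ``On the Hamiltonian constraint of loop quantum
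cosmology,'' arXiv:gr-qc/0502082.

\bibitem{ydm} J. Yang, Y. Ding and Y. Ma, Phys. Lett. B {\bf 682}, 1 (2009).

\bibitem{apr} L. Amadei, A. Perez and S. Ribisi, ``The landscape of polymer
quantum cosmology,'' arXiv:2203.07044.

\bibitem{cs1} A. Corichi and P. Singh, ``Is loop quantization in cosmology
unique?,'' arXiv:0805.0136.

\bibitem{cs2} A. Corichi and P. Singh, ``A geometric perspective on singularity
resolution and uniqueness in loop quantum cosmology,'' arXiv:0905.4949.

\bibitem{ns} W. Nelson and M. Sakellariadou, ``Unique factor ordering in the
continuum limit of LQC,'' arXiv:0806.0595.

\bibitem{ev1} J. Engle and I. Vilensky, ``Deriving loop quantum cosmology
dynamics from diffeomorphism invariance,'' arXiv:1802.01543.

\bibitem{ev2} J. Engle and I. Vilensky, ``Uniqueness of minimal loop quantum
cosmology dynamics,'' arXiv:1902.01386.

\bibitem{mb} M. Bojowald, ``Consistent loop quantum cosmology,''
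arXiv:0811.4129.

\bibitem{campbell} S. L. Campbell, Proc. Amer. Math. Soc. {\bf 42}, 507 (1974).

\bibitem{goff} S. Goff, Linear Algebra Appl. {\bf 36}, 33 (1981).

\bibitem{rrs} V. Rabinovich, S. Roch and B. Silbermann, {\it Limit Operators
and Their Applications in Operator Theory} (Birkh\"auser, 2004).

\bibitem{levin} B. Ya. Levin, {\it Lectures on Entire Functions} (American
Mathematical Society, 1996).

\bibitem{klp} W. Kami\'nski, J. Lewandowski and T. Paw{\l}owski, ``Physical
time and other conceptual issues of QG on the example of LQC,''
arXiv:0809.2590.

\bibitem{hp} V. Husain and T. Paw{\l}owski, Class. Quantum Grav. {\bf 28},
225014 (2011).

\end{thebibliography}

\end{document}
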